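\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cond}{\mathfrak{c}}

\begin{document}

\title[Del Pezzo surfaces over arbitrary fields]
  {The sharp anticanonical embedding theorem for del Pezzo surfaces
   over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X$ be a normal Gorenstein del Pezzo surface over an arbitrary field.
  We prove that $|-2K_X|$ is free and that $-3K_X$ is very ample. Both
  multiples are optimal. The surface may be irregular, and it need not be
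  geometrically reduced. The previously known very ample multiples were
  $-12K_X$ for regular surfaces (Tanaka) and $-6K_X$ for geometrically
  integral surfaces with canonical singularities (Bernasconi--Martin).

  We also show that the anticanonical ring is generated in degrees at most
  four, and that this is optimal. Both results rest on the inequality
  $\chi(\Ocal_X)\geq -K_X^2/2$, proved in \S 1, which guarantees that
  $|-K_X|$ is not empty.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\subsection*{Contents}

\begin{enumerate}
  \item[0.] Introduction
  \item[1.] Inseparable covers and anticanonical curves
  \item[2.] The embedding theorem and the anticanonical ring
\end{enumerate}

\subsection*{Notations}

\begin{tabbing}
99\=9999999999999\=9999999999999999999999999999\kill
  \>$k,\ \bar k$   \> a field of characteristic $p\geq 0$, and its
                      algebraic closure \\
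  \>$X_{\bar k}$   \> the base change of $X$ to $\bar k$ \\
  \>$H^i(D)$       \> $H^i(X,\Ocal_X(D))$ \\
  \>$\omega$       \> dualizing sheaf \\
  \>$\sim,\ \equiv$ \> linear and numerical equivalence \\
\end{tabbing}


\section{Introduction}

Let $k$ be any field. We study the following surfaces.

\begin{definition}
  A \emph{del Pezzo surface} over $k$ is a normal projective Gorenstein
  surface $X$ such that $H^0(X,\Ocal_X)=k$ and $-K_X$ is ample.
\end{definition}

Imperfect ground fields are unavoidable in the minimal model program in
characteristic $p$. For example, the generic fiber of a terminal threefold Mori
fiber space over a curve is a regular del Pezzo surface over the function field
of that curve. Over such fields $X_{\bar k}$ can be non-normal, and over more
general ones it can be non-reduced. Kodaira vanishing can also fail on $X$.
We show that the classical embedding theorem holds nevertheless:
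\emph{$-3K_X$ is very ample on every del Pezzo surface over every field.}

In \S 1 we study the failure of vanishing by means of inseparable covers. We
deduce that $X$ always carries an anticanonical curve, and that this curve
behaves like a curve of genus one over its own field of constants.

In \S 2 we recall the earlier bounds of \cite{tanaka2} and \cite{bm}, and we
prove the main results, Theorems \ref{thm:ring} and \ref{thm:main}. Along an
anticanonical curve the embedding is obtained by lifting sections. Away from
it we use the generators of the anticanonical ring, together with an argument
of Reider type on curves in $|-2K|$ which remains valid on a non-reduced
surface.


\section{Inseparable covers and anticanonical curves}

Throughout the paper $X$ is a del Pezzo surface over $k$. Unless another field
is indicated, dimensions and intersection numbers are taken over $k$. We often
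denote a Cartier divisor and its pull-backs by the same letter.

\vspace{6pt}

{\bf (1.1)}
Put
\[
  A=-K_X,\qquad d=A^2,\qquad \chi=\chi(\Ocal_X).
\]
By Serre duality, $H^i(nA)$ is dual to $H^{2-i}(-(n+1)A)$. Hence $H^2(nA)=0$
for $n\geq 0$, and $\chi=1-h^1(\Ocal_X)$. The Riemann--Roch formula reads
\begin{equation}\label{eq:rr}
  \chi(nA)=\chi+\tfrac12\, n(n+1)\,d .
\end{equation}
In particular $\chi(-A)=\chi$ and $\chi(A)=\chi+d$.

\vspace{6pt}

{\bf (1.2)}
We need two facts about canonical divisors.

First, let $g:Y'\to Y$ be the minimal resolution of a normal surface over an
algebraically closed field, and let $g^*$ denote Mumford's pull-back. Then $g^*$
takes effective divisors to effective $\mathbb{Q}$-divisors, and the canonical
cycle $\Delta=g^*K_Y-K_{Y'}$ is effective; see \cite[(1.1), (1.3)]{masek}.

The second fact is Tanaka's base change theorem
(\cite[Theorem 4.2]{tanaka1}; see also \cite{jw}).

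\vspace{4pt}

{\bf Theorem.}
{\em
  Let $W$ be a normal projective variety over a field $k'$ of characteristic
  $p>0$, with $H^0(W,\Ocal_W)=k'$. Let $Y$ be the normalization of
  $(W_{\overline{k'}})_{\mathrm{red}}$, and let $f:Y\to W$ be the projection.
  Then $K_Y+E\sim f^*K_W$ for an effective Weil divisor $E$. If $W$ is not
  geometrically normal, then $E$ can be taken to be nonzero.
}

\vspace{4pt}

These facts identify the Gorenstein surfaces of large index.

\begin{Lemma}\label{lemma:index}
  Assume $p>0$. Let $Z$ be an integral projective Gorenstein surface over $k$
  with $\omega_Z\cong\Ocal_Z(-rH)$, where $H$ is an ample Cartier divisor and
  $r\geq 2$ is an integer. Let $W$ be the normalization of $Z$, let $\cond$ be
  the conductor divisor on $W$, and put $k'=H^0(W,\Ocal_W)$.
  \begin{enumerate}
    \item[(a)] We have $r\leq 3$. If $r=3$, then $Z=W\cong\PP^2_{k'}$ and $H$
      is the class of a line.
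    \item[(b)] If $r=2$ and $Z$ is not normal, then $W\cong\PP^2_{k'}$, the
      pull-back of $H$ is the class of a line, and $\cond$ is a line.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  We have $K_W+\cond\sim -rH$. Since $Z$ is Cohen--Macaulay, $\cond=0$ if and
  only if $Z$ is normal. So we may assume that $r\geq 3$ or $\cond\neq 0$.

  Take $Y$ and $E$ as in the theorem above, with $E\neq 0$ if $W$ is not
  geometrically normal over $k'$. On the minimal resolution $g:Y'\to Y$ we have
  \[
    -K_{Y'}\equiv rH+G,\qquad G=\Delta+g^*(E+f^*\cond)\geq 0 .
  \]
  Here $H$ is nef and big, and the curves of $H$-degree zero are exactly those
  contracted by $g$. By minimality, none of them is a $(-1)$-curve. As
  $K_{Y'}\cdot H<0$, either $Y'=\PP^2$, or $Y'$ is fibered over a curve of
  some genus $\gamma$ with general fiber $\ell\cong\PP^1$.

  Suppose that $Y'$ is fibered. From $2=rH\cdot\ell+G\cdot\ell$ we get $r=2$
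  and $H\cdot\ell=1$. Thus $\cond\neq 0$, and so $G\cdot H>0$. In a singular
  fiber, the $(-1)$-curves have total multiplicity at least $2$, because
  $-K_{Y'}\cdot\ell=2$. One of them would have $H$-degree zero. Hence there are
  no singular fibers, and $Y'$ is a $\PP^1$-bundle. Since $H\cdot\ell=1$, we
  have $(K_{Y'}+H)\cdot H=2\gamma-2$, and therefore
  \[
    H^2+2\gamma-2=(K_{Y'}+2H)\cdot H=-G\cdot H<0 .
  \]
  So $\gamma=0$ and $H^2=1$. Write $Y'=\mathbb{F}_e$ and $H=\sigma+b\ell$,
  where $\sigma^2=-e$ and $b\geq e$. Then $2b-e=1$ gives $e=b=1$. But now
  $\sigma$ is a $(-1)$-curve of $H$-degree zero, a contradiction.

  Therefore $Y=Y'=\PP^2$, and $3=r\deg H+\deg E+\deg f^*\cond$. Under our
  assumption this forces $\deg H=1$, $E=0$, and either $r=3$ and $\cond=0$, or
  $r=2$ and $\deg f^*\cond=1$. As $E=0$, we have $W_{\overline{k'}}=Y=\PP^2$.
  The system $|H|$ then defines an isomorphism $W\cong\PP^2_{k'}$.
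\end{proof}

{\bf (1.3)}
The next lemma is the standard construction of inseparable covers, for which see
\cite{ekedahl} and \cite[II.6]{kollar}. We recall it to make clear that no
smoothness is needed.

\begin{Lemma}\label{lemma:cover}
  Assume $p>0$. Let $V$ be a normal projective Gorenstein surface and $H$ an
  ample Cartier divisor. Suppose that $H^1(V,-mH)\neq 0$ for some $m\geq 1$,
  and let $m$ be the largest such integer. Then there is a finite flat purely
  inseparable morphism $\pi:Z\to V$ of degree $p$ such that:
  \begin{enumerate}
    \item[(a)] $Z$ is integral and Gorenstein, and
      $\omega_Z\cong\pi^*\bigl(\omega_V(-(p-1)mH)\bigr)$;
    \item[(b)] $\pi_*\Ocal_Z$ has an increasing filtration with successive
      quotients $\Ocal_V$, $\Ocal_V(mH)$, \dots, $\Ocal_V((p-1)mH)$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  A largest $m$ exists by Serre duality and Serre vanishing. Put
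  $L=\Ocal_V(mH)$. Represent a nonzero class of $H^1(V,L^{-1})$ by a cocycle
  $(f_{ij})$ on an affine cover. As $H^1(V,L^{-p})=0$, we can write
  $f_{ij}^p=g_i-g_j$. Consider the affine line bundle with $L^{-1}$-valued
  fiber coordinates $z_i=z_j+f_{ij}$. The equations $z_i^p=g_i$ define a
  Cartier divisor $Z$ in it. Adjunction gives the formula for $\omega_Z$, and
  the degree in $z_i$ gives the filtration.

  If one $g_i$ were the $p$-th power of a rational section, then all of them
  would be, say $g_i=h_i^p$. The $h_i$ would be regular, by normality, and
  $f_{ij}=h_i-h_j$ would be a coboundary. So the generic fiber of $\pi$ is the
  spectrum of a field. Since $\pi$ is flat, $Z$ is integral.
\end{proof}

{\bf (1.4)}
Maddock \cite{maddock} applied these covers to del Pezzo surfaces and compared
the Euler characteristics of $X$ and $Z$; see also \cite{bm}. Part (a) below and
the list of possible pairs $(p,m)$ follow his method. For our purposes the
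essential statement is the lower bound (c), whose proof has to allow for a
non-normal cover.

\begin{Proposition}\label{prop:coh} { \ \ \ }
  \begin{enumerate}
    \item[(a)] $H^1(nA)=0$ for all $n\geq 2$.
    \item[(b)] If $H^1(A)\neq 0$, then $p=2$, $\chi=-d/2$ and $h^0(A)\geq 2$.
      Moreover, there are a finite extension $k'/k$ and a purely inseparable
      double cover $\pi:\PP^2_{k'}\to X$ with $\pi^*\Ocal_X(A)\cong\Ocal(1)$
      and an exact sequence
      \begin{equation}\label{eq:double}
        0\to\Ocal_X\to\pi_*\Ocal_{\PP^2}\to\Ocal_X(2A)\to 0 .
      \end{equation}
    \item[(c)] $\chi\geq -d/2$. If $p\neq 2$, then $\chi=1$, or else $p=3$ and
      $\chi=-d/3$.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  If $H^1(-mA)=0$ for all $m\geq 1$, then $H^1(nA)=0$ for all $n\geq 0$ by
  duality, $\chi=1$, and there is nothing to prove. This is always so when
  $p=0$, by Mumford's vanishing theorem for ample line bundles on normal
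  surfaces \cite{mumford}.

  Otherwise take $m$ and $\pi:Z\to X$ from Lemma \ref{lemma:cover}, with $H=A$.
  Then $\omega_Z\cong\Ocal_Z(-rA)$ with $r=1+(p-1)m$. By Lemma
  \ref{lemma:index},
  \[
    (p,m)=(3,1),\quad (2,2)\quad\text{or}\quad (2,1).
  \]
  By duality this proves (a), and shows that $H^1(A)\neq 0$ only when
  $(p,m)=(2,2)$. In each case we now estimate $\chi$, using the fact that
  $\Ocal(-1)$ has no cohomology on $\PP^2$.

  \vspace{4pt}

  \textbf{Case I:} $(p,m)=(3,1)$.
  Here $Z\cong\PP^2_{k'}$, and so
  \[
    0=\chi(Z,-A)=\chi(-A)+\chi+\chi(A)=3\chi+d .
  \]

  \textbf{Case II:} $(p,m)=(2,2)$.
  Again $Z\cong\PP^2_{k'}$, and (\ref{eq:double}) is the filtration of Lemma
  \ref{lemma:cover}. Twisting it by $-A$ gives $2\chi+d=0$ and
  $H^0(A)\cong H^1(-A)$. Thus $h^0(A)=h^1(\Ocal_X)=1+d/2>1$. This proves (b).

  \vspace{4pt}

  \textbf{Case III:} $(p,m)=(2,1)$ and $Z$ is normal.
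  We have $\omega_Z\cong\Ocal_Z(-2A)$ and
  \[
    \chi(Z,-A)=2\chi,\qquad \chi(\Ocal_Z)=2\chi+d .
  \]
  Both $H^0(Z,-A)$ and its dual $H^2(Z,-A)$ vanish. So if $H^1(Z,-A)=0$, then
  $\chi=0$. If not, apply Lemma \ref{lemma:cover} to $(Z,A)$. We get an integer
  $m'\geq 1$ and a cover $Z'\to Z$ with
  $\omega_{Z'}\cong\Ocal_{Z'}(-(2+m')A)$. By Lemma \ref{lemma:index}, $m'=1$
  and $Z'$ is a projective plane on which $A$ is the class of a line. Hence
  \[
    0=\chi(Z',-A)=\chi(Z,-A)+\chi(\Ocal_Z)=4\chi+d .
  \]

  \textbf{Case IV:} $(p,m)=(2,1)$ and $Z$ is not normal.
  By Lemma \ref{lemma:index}, the normalization of $Z$ is $W=\PP^2_{k'}$, the
  pull-back of $A$ is the class of a line, and the conductor $\cond$ is a line.
  Let $\rho:W\to X$ be the induced double cover, and put
  $Q=\rho_*\Ocal_W/\Ocal_X$. Since $X$ is normal, $Q$ is torsion-free of rank
  one. It contains $\pi_*\Ocal_Z/\Ocal_X\cong\Ocal_X(A)$. So its reflexive hull
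  is $\Ocal_X(A+D)$, for an effective Weil divisor $D$.

  We claim that $\cond=\rho^*D$. Let $\Ocal$ be the local ring of $X$ at a point
  of codimension one, and let $t\in\Ocal$ be an equation of $D$. The rings of
  $W$ and $Z$ over this point have the form $\Ocal\oplus\Ocal\theta$ and
  $\Ocal\oplus\Ocal t\theta$, with $\theta^2\in\Ocal$. An element $a+b\theta$
  and its multiple $b\theta^2+a\theta$ both lie in the smaller ring exactly
  when $t$ divides $a$ and $b$. So $t$ generates the conductor, as claimed.

  Since $\rho^*D$ is a line, $D$ is an integral curve. Pushing forward
  $\rho^*D\sim\rho^*A$ gives
  \[
    2(K_X+D)\sim 0,\qquad A\cdot D=d .
  \]
  The divisor $D$ need not be Cartier. Still, applying
  $\mathcal{H}om(-,\omega_X)$ to the structure sequence of $D$ gives an exact
  sequence
  \begin{equation}\label{eq:adj}
    0\to\Ocal_X(K_X)\to\Ocal_X(K_X+D)\to\omega_D\to 0 .
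  \end{equation}
  The multiplication $\Ocal_X(K_X+D)^{\otimes 2}\to\Ocal_X$ sends
  $\Ocal_X(K_X)\otimes\Ocal_X(K_X+D)$ into $\Ocal_X(-D)$. It therefore induces
  a pairing $\omega_D\otimes\omega_D\to\Ocal_D$, which is an isomorphism at the
  generic point of $D$. As $\omega_D$ is torsion-free, pairing with any nonzero
  section embeds $H^0(D,\omega_D)$ in $H^0(D,\Ocal_D)$. It follows that
  \[
    \chi(\Ocal_D)=h^0(\Ocal_D)-h^0(\omega_D)\geq 0 .
  \]
  Now twist (\ref{eq:adj}) by $A$. We obtain
  \[
    \chi(\Ocal_X(D))=\chi+\chi(\omega_D(A))=\chi+d-\chi(\Ocal_D)\leq\chi+d .
  \]
  On the other hand $Q(-A)$ has finite colength in $\Ocal_X(D)$, and
  \[
    \chi(Q(-A))=\chi(W,\Ocal(-1))-\chi(-A)=-\chi .
  \]
  Hence $-\chi\leq\chi+d$. This completes the proof of (c).
\end{proof}

\begin{Corollary}\label{cor:section}
  $|A|$ is not empty. Moreover $h^0(A)\geq 2$, unless $p=2$ and $d\leq 2$.
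\end{Corollary}

\begin{proof}
  We have $h^0(A)\geq\chi+d\geq d/2$. If $p\neq 2$, then $\chi+d$ is either
  $d+1$, or $2d/3$ with $d$ divisible by $3$.
\end{proof}

{\bf (1.5)}
We turn to curves. The following is a form of the curve embedding theorem of
Catanese, Franciosi, Hulek and Reid \cite{cfhr}, and we include their argument.
A \emph{subcurve} is a nonempty closed subscheme of pure dimension one without
embedded points.

\begin{Lemma}\label{lemma:curve}
  Let $\Gamma$ be a projective Gorenstein scheme of pure dimension one over an
  algebraically closed field. Let $H$ be a Cartier divisor on $\Gamma$, and let
  $\xi\subset\Gamma$ be a finite subscheme, possibly empty. If
  $H^1(\Gamma,\Ical_\xi(H))\neq 0$, then there is a subcurve $B\subset\Gamma$
  with
  \[
    H\cdot B+2\chi(\Ocal_B)\leq\length(\xi\cap B).
  \]
\end{Lemma}

\begin{proof}
  Duality gives a nonzero map $\phi:\Ical_\xi(H)\to\omega_\Gamma$. The sheaf
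  $\omega_\Gamma$ has no nonzero subsheaf of finite length, so the annihilator
  of the image of $\phi$ defines a subcurve $B$. The image lies in
  $\mathcal{H}om(\Ocal_B,\omega_\Gamma)=\omega_B$. Since
  $(\Ical_\xi\cap\Ical_B)/\Ical_\xi\Ical_B$ has finite length, $\phi$ factors
  through a map $(\Ical_\xi\Ocal_B)(H)\to\omega_B$. This map is injective at the
  generic points of $B$, by the definition of $B$, and hence everywhere. At
  those points $\Ocal_B$ and $\omega_B$ have the same length, so the cokernel
  has finite length. Therefore
  \[
    \chi(\Ocal_B)+H\cdot B-\length(\xi\cap B)\leq\chi(\omega_B)=-\chi(\Ocal_B).
    \qedhere
  \]
\end{proof}

{\bf (1.6)}
By Corollary \ref{cor:section} we can fix a nonzero section $s\in H^0(A)$. Let
$C$ be its divisor. It may be reducible or non-reduced. By adjunction,
$\omega_C\cong\Ocal_C$.

\begin{Lemma}\label{lemma:genusone} { \ \ \ }
  \begin{enumerate}
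    \item[(a)] $F=H^0(C,\Ocal_C)$ is a field.
    \item[(b)] $H^1(C,nA)=0$ for $n\geq 1$. The sheaf $\Ocal_C(nA)$ is globally
      generated for $n\geq 2$, and very ample over $k$ for $n\geq 3$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (a) This is Ramanujam's argument \cite{ramanujam}. Let $f:X'\to X$ be a
  resolution, so that $X'$ is regular, and put $C'=f^*C$. Since
  $f_*\Ocal_{X'}(-C')=\Ocal_X(-C)$, the finite $k$-algebra $F$ embeds in
  $H^0(C',\Ocal_{C'})$. It is enough to show that the latter is a field.

  Let $C'=B_1+B_2$ with $B_1,B_2$ effective and nonzero. We claim that
  $B_1\cdot B_2>0$. If not, then $B_i^2\geq -B_1\cdot B_2\geq 0$, because $C'$
  is nef. By the Hodge index theorem, $B_1$ and $B_2$ are then numerically
  proportional and of square zero. This contradicts $C'^2>0$.

  In particular $C'$ is connected, so it remains to exclude a nonzero nilpotent
  function $\eta$ on $C'$. Let $B_1\leq C'$ be a maximal divisor on which $\eta$
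  vanishes, and put $B_2=C'-B_1$. Both are nonzero. Then $\eta$ is a section of
  $\Ocal_{B_2}(-B_1)$, and by maximality its restriction to each reduced
  component of $B_2$ is nonzero. Hence $B_1\cdot B_2\leq 0$, against the claim.

  (b) Regard $C$ as a scheme over $F$, and put $\Gamma=C\otimes_F\bar F$. Then
  $\omega_\Gamma\cong\Ocal_\Gamma$, and both $H^0(\Gamma,\Ocal_\Gamma)$ and
  $H^1(\Gamma,\Ocal_\Gamma)$ are one-dimensional over $\bar F$. So, over
  $\bar F$, every subcurve $B$ has $h^1(\Ocal_B)\leq 1$, $\chi(\Ocal_B)\geq 0$
  and $A\cdot B\geq 1$. Lemma \ref{lemma:curve} gives
  \[
    H^1(\Gamma,\Ical_\xi(nA))=0\qquad\text{whenever }\length\xi<n .
  \]
  Taking $\length\xi=0,1,2$ proves the three assertions over $F$.

  Finally, let $n\geq 3$ and $0\neq t\in H^0(C,nA)$. The ratios $H^0(C,nA)/t$
  generate the coordinate ring of $\{t\neq 0\}$ over $F$. They include the
  elements of $F$, so they also generate it over $k$.
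\end{proof}


\section{The embedding theorem and the anticanonical ring}

{\bf (2.1)}
If $X$ is geometrically normal, then $|2A|$ is free and $3A$ is very ample, by
the work of Demazure \cite{demazure} and Hidaka--Watanabe \cite{hw}. Reid
\cite{reid} obtained the same conclusions for reduced non-normal Gorenstein
surfaces with ample anticanonical class over an algebraically closed field,
under the assumption $\chi(\Ocal)=1$. Over an imperfect field, both the
reducedness of $X_{\bar k}$ and the equality $\chi=1$ can fail, even when $X$ is
regular \cite{maddock}. Tanaka proved that there is nonetheless a uniform bound:

\vspace{4pt}

{\bf Theorem. (\cite{tanaka2})}
{\em
  If $X$ is a regular del Pezzo surface, then $-12K_X$ is very ample.
}

\vspace{4pt}

Bernasconi and Martin allowed singularities and lowered the multiple, under a
hypothesis on $X_{\bar k}$:

\vspace{4pt}

{\bf Theorem. (\cite{bm})}
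{\em
  If $X$ is a geometrically integral del Pezzo surface with canonical
  singularities, then $-6K_X$ is very ample.
}

\vspace{4pt}

To our knowledge these are the best published general bounds. They leave the
following question open.

\vspace{4pt}

{\bf Problem.}
{\em
  What is the smallest $n$ such that $-nK_X$ is very ample for every regular
  del Pezzo surface over every field? Does the same $n$ work for singular del
  Pezzo surfaces, geometrically reduced or not?
}

\vspace{6pt}

{\bf (2.2)}
Let $R=\bigoplus_{n\geq 0}R_n$, with $R_n=H^0(nA)$, be the anticanonical ring.
In the next two theorems, $X$ is any del Pezzo surface over any field.

\begin{Theorem}\label{thm:ring}
  The $k$-algebra $R$ is generated in degrees $\leq 4$. It is generated in
  degrees $\leq 3$ if $h^0(-K_X)\geq 2$; in particular, if $p\neq 2$ or
  $K_X^2\geq 3$.
\end{Theorem}

\begin{Theorem}\label{thm:main}
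  The system $|-nK_X|$ is free for all $n\geq 2$, and very ample for all
  $n\geq 3$.
\end{Theorem}

Thus the answers to the Problem are $n=3$, and yes. The sharpness of both
theorems is discussed in (2.7).

\vspace{6pt}

{\bf (2.3)}
We first fix some notation and prove the freeness. Replacing $k$ by $k(t)$
affects neither the hypotheses nor the conclusions, so we assume that $k$ is
infinite. Let $s$, $C$ and $F$ be as in (1.6), and put
\[
  S_n=H^0(C,nA),\qquad \bar R_n=R_n/sR_{n-1}\subset S_n .
\]
The quotient $S_n/\bar R_n$ embeds in $H^1((n-1)A)$. So Proposition
\ref{prop:coh}(a) gives
\begin{equation}\label{eq:lift}
  \bar R_n=S_n\quad\text{for }n\geq 3,\qquad\text{and}\qquad
  \bar R_2=S_2\quad\text{if }H^1(A)=0 .
\end{equation}

\begin{Lemma}\label{lemma:free}
  $|nA|$ is free for all $n\geq 2$.
\end{Lemma}

\begin{proof}
  The section $s^n$ has no zeros outside $C$. If $\bar R_n=S_n$, then there are
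  no base points on $C$ either, by Lemma \ref{lemma:genusone}. This leaves the
  case $n=2$, $H^1(A)\neq 0$. Let $\pi:\PP^2_{k'}\to X$ be the cover of
  Proposition \ref{prop:coh}(b). It is purely inseparable of degree two and $X$
  is normal, so the square of any linear form on $\PP^2_{k'}$ descends to a
  section of $2A$. These squares have no common zero.
\end{proof}

\vspace{6pt}

{\bf (2.4)}
{\bf Proof of Theorem \ref{thm:ring}}

\vspace{3pt}

It suffices to prove the assertions for $\bar R=R/sR$. By Lemma
\ref{lemma:free}, there are $u,v\in\bar R_2$ with no common zero on $C$. They
give exact sequences
\begin{equation}\label{eq:koszul}
  0\to\Ocal_C((n-2)A)\to\Ocal_C(nA)^{\oplus 2}\to\Ocal_C((n+2)A)\to 0 .
\end{equation}
For $n\geq 3$ we have $H^1(C,(n-2)A)=0$, and hence $S_{n+2}=uS_n+vS_n$. In view
of (\ref{eq:lift}), $\bar R$ is generated in degrees $\leq 4$.

Now assume $h^0(A)\geq 2$. We show that no generator of degree $4$ is needed.

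\vspace{6pt}

\textbf{Case I:} $H^1(A)=0$.

Choose $0\neq\sigma\in\bar R_1$. For $n=1$ and $n=2$, the sequences
(\ref{eq:koszul}) give isomorphisms
\[
  S_3/(uS_1+vS_1)\cong H^1(C,-A),\qquad
  S_4/(uS_2+vS_2)\cong H^1(C,\Ocal_C),
\]
which commute with multiplication by $\sigma$. The map
$\sigma:H^1(C,-A)\to H^1(C,\Ocal_C)$ is dual to $\sigma:F\to S_1$. The latter is
injective, because $F$ is a field. So the former is surjective, and
\[
  S_4=uS_2+vS_2+\sigma S_3 .
\]
By (\ref{eq:lift}), this says that
$\bar R_4=\bar R_2\bar R_2+\bar R_1\bar R_3$.

\vspace{6pt}

\textbf{Case II:} $H^1(A)\neq 0$.

Take $\pi:\PP^2_{k'}\to X$ as in Proposition \ref{prop:coh}(b), and put
$T_n=H^0(\PP^2_{k'},\Ocal(n))\supset R_n$. The sequence (\ref{eq:double})
defines maps $\partial:T_n\to R_{n+2}$, which together form a homomorphism of
$R$-modules. Since $H^1(2A)=0$, we have $R_4=\partial T_2$.

Let $x,y\in R_1$ be linearly independent over $k$. They are also independent
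over $k'$. Indeed, otherwise $y/x$ would be a rational function on $X$ algebraic
over $k$, and by normality it would lie in $H^0(\Ocal_X)=k$. Complete $x,y$ to a
$k'$-basis $x,y,z$ of $T_1$. Then $T_2=xT_1+yT_1+k'z^2$, and $z^2\in R_2$ as in
the proof of Lemma \ref{lemma:free}. Therefore
\[
  R_4=x\,\partial T_1+y\,\partial T_1+z^2\,\partial T_0\subset R_1R_3+R_2R_2 .
\]
The last assertion of the theorem follows from Corollary \ref{cor:section}.
\qed

\vspace{6pt}

{\bf (2.5)}
A generator of degree $4$ does occur on some surfaces, so Theorem
\ref{thm:ring} does not suffice for $3A$. The next lemma covers those surfaces.
Its proof takes place on $X_{\bar k}$, which may be non-reduced; dimensions and
degrees in it are over $\bar k$.

\begin{Lemma}\label{lemma:reider}
  Assume $H^1(A)=0$. Let $\xi\subset X_{\bar k}$ be a subscheme of length two
  which is disjoint from $C_{\bar k}$. Then the restriction map
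  $H^0(X_{\bar k},3A)\to H^0(\xi,3A)$ is surjective.
\end{Lemma}

\begin{proof}
  By Lemma \ref{lemma:free}, three general sections of $2A$ define a finite
  morphism $X_{\bar k}\to\PP^2_{\bar k}$. Choose a line containing the image of
  $\xi$, and let $\Gamma\supset\xi$ be its inverse image. It has dimension one
  and $X_{\bar k}$ is Cohen--Macaulay, so $\Gamma$ is an effective Cartier
  divisor in $|2A|$. Thus $\Gamma$ is Gorenstein. By adjunction and
  (\ref{eq:rr}),
  \[
    \omega_\Gamma\cong\Ocal_\Gamma(A),\qquad A\cdot\Gamma=2d,\qquad
    \chi(\Ocal_\Gamma)=-d .
  \]
  Since $H^1(A)=0$, every section of $3A$ on $\Gamma$ extends to $X_{\bar k}$.
  The dual group $H^1(-2A)$ vanishes too, so $H^0(\Gamma,\Ocal_\Gamma)=\bar k$.

  Suppose that the lemma fails. Then $H^1(\Gamma,\Ical_\xi(3A))\neq 0$, and
  Lemma \ref{lemma:curve} gives a subcurve $B\subset\Gamma$ with
  \begin{equation}\label{eq:B}
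    3A\cdot B+2\chi(\Ocal_B)\leq\length(\xi\cap B)\leq 2 .
  \end{equation}
  For $B=\Gamma$ the left side equals $4d$, so $B\neq\Gamma$.

  The group $H^1(B,\Ocal_B(A))$ is dual to
  $\Hom(\Ocal_B(A),\omega_\Gamma)=\Hom(\Ocal_B,\Ocal_\Gamma)$. This is the space
  of global functions on $\Gamma$ annihilated by the nonzero ideal $\Ical_B$.
  All global functions on $\Gamma$ are constant, so the space is zero. Hence
  $\chi(\Ocal_B)=h^0(\Ocal_B(A))-A\cdot B$, and (\ref{eq:B}) becomes
  \[
    A\cdot B+2h^0(\Ocal_B(A))\leq\length(\xi\cap B)\leq 2 .
  \]
  Since $A\cdot B\geq 1$, it follows that $B$ meets $\xi$ and that
  $h^0(\Ocal_B(A))=0$. But $s$ does not vanish at the points of $\xi$, so $s|_B$
  is a nonzero section of $\Ocal_B(A)$. This is a contradiction.
\end{proof}

\vspace{6pt}

{\bf (2.6)}
{\bf Proof of Theorem \ref{thm:main}}

\vspace{3pt}

The freeness is Lemma \ref{lemma:free}. Let $n\geq 3$, and let
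$\varphi:X_{\bar k}\to\PP^N_{\bar k}$ be the finite morphism defined by $|nA|$.
To show that $\varphi$ is a closed immersion, it is enough to show that no fiber
contains a subscheme of length two. Suppose that $\xi$ is such a subscheme.

Let $\Lambda\subset\PP^N_{\bar k}$ be the linear subspace defined by
$sR_{n-1}\subset R_n$. Since $|(n-1)A|$ is free, we have
$\varphi^{-1}(\Lambda)=C_{\bar k}$ as schemes. So $\xi$ is either a subscheme of
$C_{\bar k}$, or disjoint from it.

The first alternative is impossible: by (\ref{eq:lift}) and Lemma
\ref{lemma:genusone}, $\varphi$ restricts to a closed immersion on $C_{\bar k}$.

So $\xi$ lies in the affine open set $\{s\neq 0\}$. If $R$ is generated in
degrees $\leq n$, then the coordinate ring of this open set is generated by
$R_n/s^n$, and these functions separate $\xi$. By Theorem \ref{thm:ring}, we are
left with the case $n=3$, $h^0(A)=1$. In that case $H^1(A)=0$, by Proposition
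\ref{prop:coh}(b), and Lemma \ref{lemma:reider} shows that $|3A|$ separates
$\xi$. In all cases we have a contradiction. \qed

\vspace{6pt}

\begin{Corollary}
  Every del Pezzo surface of degree $d$ over $k$ embeds in $\PP^{6d}_k$ as a
  surface of degree $9d$.
\end{Corollary}

Indeed, $h^0(3A)=\chi+6d\leq 6d+1$.

\begin{Remark}
  Let $f:\mathcal{X}\to T$ be a projective morphism of integral noetherian
  schemes whose generic fiber is a del Pezzo surface. By Theorem
  \ref{thm:main}, $\omega_{\mathcal{X}/T}^{-3}$ is relatively very ample over a
  dense open subset of $T$. So it embeds the general fibers of $f$, even when
  they are all non-normal or non-reduced.
\end{Remark}

\vspace{6pt}

{\bf (2.7)}
We end by checking that the bounds cannot be lowered.

On a smooth del Pezzo surface of degree one, $|A|$ has a base point and $|2A|$
defines a double cover of a quadric cone. So both bounds in Theorem
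\ref{thm:main} are sharp.

For Theorem \ref{thm:ring}, take the regular del Pezzo surface with $p=2$, $d=1$
and $h^1(\Ocal_X)=1$ constructed in \cite{maddock}. Here $\chi=0\neq -d/2$, so
Proposition \ref{prop:coh} gives $H^1(nA)=0$ for all $n\geq 1$. By
(\ref{eq:rr}), the spaces $\bar R_1,\bar R_2,\bar R_3,\bar R_4$ have dimensions
\[
  0,\quad 2,\quad 3,\quad 4 .
\]
Products of elements of lower degree span at most a three-dimensional subspace
of $\bar R_4$. So the anticanonical ring of this surface needs a generator of
degree $4$, although $-3K_X$ is very ample.


\begin{thebibliography}{CFHR}

\bibitem[BM]{bm}
F. Bernasconi and G. Martin,
\emph{Bounding geometrically integral del Pezzo surfaces},
Forum Math. Sigma \textbf{12} (2024).

\bibitem[CFHR]{cfhr}
F. Catanese, M. Franciosi, K. Hulek and M. Reid,
\emph{Embeddings of curves and surfaces},
Nagoya Math. J. \textbf{154} (1999).

\bibitem[De]{demazure}
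M. Demazure,
\emph{Surfaces de Del Pezzo}, in: S\'eminaire sur les singularit\'es des
surfaces, Lecture Notes in Math. \textbf{777}, Springer, 1980.

\bibitem[Ek]{ekedahl}
T. Ekedahl,
\emph{Canonical models of surfaces of general type in positive characteristic},
Publ. Math. IH\'ES \textbf{67} (1988).

\bibitem[HW]{hw}
F. Hidaka and K. Watanabe,
\emph{Normal Gorenstein surfaces with ample anti-canonical divisor},
Tokyo J. Math. \textbf{4} (1981).

\bibitem[JW]{jw}
L. Ji and J. Waldron,
\emph{Structure of geometrically non-reduced varieties},
Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem[Ko]{kollar}
J. Koll\'ar,
\emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Mad]{maddock}
Z. Maddock,
\emph{Regular del Pezzo surfaces with irregularity},
J. Algebraic Geom. \textbf{25} (2016).

\bibitem[Mas]{masek}
V. Ma\c{s}ek,
\emph{Kawachi's invariant for normal surface singularities},
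arXiv preprint, September 1997.

\bibitem[Mu]{mumford}
D. Mumford,
\emph{Pathologies III}, Amer. J. Math. \textbf{89} (1967).

\bibitem[Ra]{ramanujam}
C. P. Ramanujam,
\emph{Remarks on the Kodaira vanishing theorem},
J. Indian Math. Soc. \textbf{36} (1972).

\bibitem[Re]{reid}
M. Reid,
\emph{Nonnormal del Pezzo surfaces},
Publ. Res. Inst. Math. Sci. \textbf{30} (1994).

\bibitem[Ta1]{tanaka1}
H. Tanaka,
\emph{Behavior of canonical divisors under purely inseparable base changes},
J. Reine Angew. Math. \textbf{744} (2018).

\bibitem[Ta2]{tanaka2}
H. Tanaka,
\emph{Boundedness of regular del Pezzo surfaces over imperfect fields},
arXiv preprint, 2019.

\end{thebibliography}

\end{document}
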